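\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
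\DeclareMathOperator{\height}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\OO}{\cO/\cO^{\circ\circ}}

\begin{document}

\title{Lim-perfectoid purity does not imply perfectoid purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a four-dimensional complete Gorenstein normal local domain of mixed characteristic $(0,p)$ which is lim-perfectoid pure but not perfectoid pure. This refutes an expectation of Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek. In the other direction, we show that the two notions agree for Gorenstein local rings of dimension at most three, and for excellent ones whose generic fiber is a local complete intersection. We also determine exactly which cones over lifts of ordinary K3 surfaces are perfectoid pure.
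\end{abstract}

\maketitle

\section{Introduction}

Two versions of $F$-purity in mixed characteristic were introduced in \cite{BMPSTWW24}. A local ring $(R,\fm)$ with $p\in\fm$ is \emph{perfectoid pure} if it has a pure map to some perfectoid ring $P$. It is \emph{lim-perfectoid pure} if the map to its perfectoidization $R_\perfd$, the derived limit of all perfectoid $R$-algebras, is pure. Asking only for injectivity on every $H^i_\fm(-)$ gives \emph{perfectoid injective} and \emph{lim-perfectoid injective} rings. Both versions are in use. The theory of pairs and thresholds is built on the first \cite{CFMSSTW26}, while global arguments tend to produce the second, because $R_\perfd$ is functorial \cite{IY26,IWY26}.

The two versions agree in characteristic $p$, and they agree for complete intersections by \cite[Theorem A]{BMPSTWW24}. This article concerns the expectation, stated in the introduction of that paper, that they always agree.

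\begin{conjecture}\label{conj}
A lim-perfectoid pure local ring is perfectoid pure, and a lim-perfectoid injective local ring is perfectoid injective.
\end{conjecture}

For complete intersections, both Conjecture~\ref{conj} and the deformation of perfectoid purity follow from the Cohen--Macaulayness of the perfectoidization. Baily, Dovgodko, Simpson and Westbrook \cite{BDSW25} take Gorenstein rings as the next case, and reduce an instance of the deformation problem to a conjectural vanishing of the same kind for absolute integral closures. We ask how much of this vanishing survives beyond complete intersections, and what happens when it fails. Our main result is that both halves of Conjecture~\ref{conj} are false for Gorenstein rings.

\begin{Theoremx}[= Theorem~\ref{thm:counter}]\label{A}
For every prime $p$ and every $d\geq4$ there is a $d$-dimensional complete Gorenstein normal local domain of mixed characteristic $(0,p)$ which is lim-perfectoid pure but not perfectoid injective.
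\end{Theoremx}

The bound $d\geq 4$ cannot be improved. Moreover, the discrepancy is caused by singularities in characteristic zero: the complete intersection hypothesis of \cite{BMPSTWW24} is needed only after inverting $p$.

\begin{Theoremx}[= Theorem~\ref{thm:equiv} and Lemma~\ref{lem:depth}]\label{B}
Let $(R,\fm)$ be an excellent equidimensional local ring with $p\in\fm$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $R[1/p]$ is a local complete intersection, or that $\dim R\leq3$ and $R[1/p]$ is $(S_2)$. Then $R$ is perfectoid injective if and only if it is lim-perfectoid injective. If $R$ is also Gorenstein, then all four notions agree.
\item Suppose that $R$ is complete with perfect residue field and that $R[1/p]$ has finitely many singular points. Then $R$ is perfectoid injective if and only if $H^i_\fm(R)\to H^i_\fm(R[p^{1/p^\infty}]_\perfd)$ is injective for all $i$.
\end{enumerate}
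\end{Theoremx}

The rings of Theorem~\ref{A} come from cones over K3 surfaces. Let $(V,\pi)$ be a complete discrete valuation ring of mixed characteristic with algebraically closed residue field $k$. Let $X$ be a projective K3 surface over $V$ with ordinary special fiber $X_0$, and let $L$ be ample on $X$. Write $R(X,L)$ for the localization of $\bigoplus_{j\geq0}H^0(X,L^j)$ at its homogeneous maximal ideal. This ring is Gorenstein, and it is $F$-pure modulo $\pi$.

\begin{Theoremx}[= Theorem~\ref{thm:cones}]\label{C}
Let $p^a$ and $p^{a+b}$ be the largest powers of $p$ dividing $L$ in $\Pic(X)$ and in $\Pic(X_0)$, respectively.
\begin{enumerate}[label=(\roman*)]
\item $R(X,L)$ is perfectoid pure if and only if $p^b$ divides $\pi$. This always holds when $V=W(k)$.
\item If $V=W(k)[\zeta_{p^2}]$ and $b=2$, then $R(X,L)$ is lim-perfectoid pure if and only if $a\geq2$.
\end{enumerate}
\end{Theoremx}

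Theorem~\ref{A} is obtained by taking $a=b=2$. Part (i) gives an affirmative answer to \cite[Question 7.9]{BMPSTWW24}, which asks about cones over canonical lifts. The closest earlier result is the lim-perfectoid splitting of canonical lifts of K3 surfaces with a complete intersection model \cite[Theorem C]{IWY26}. Part (i) also confirms \cite[Conjecture 1.1]{BDSW25} for these cones; we do not settle that conjecture in general.

Here is the idea of the proof. The socle of $H^4_\fm(R(X,L))$ is generated by $\eta/\pi$, where $\eta$ is a class in \'etale cohomology. Three facts are then relevant.
\begin{enumerate}[label=(\alph*)]
\item If $L=(L')^{p^a}$, then $\eta$ agrees modulo $p^b$ with $c_1(L')$, up to a Tate twist.
\item So if $p^b\nmid\pi$, then after adjoining roots of unity $\eta/\pi$ equals $c_1(L)/(p^a\pi)$, which vanishes on the punctured cone. Roots of unity can be adjoined to any perfectoid algebra by a flat extension.
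\item For the socle to vanish already in $H^4_\fm(R_\perfd)$, the coefficient $1/(p^a\pi)$ must be invariant under a twisted Galois action. An estimate of Tate excludes this when $a$ is large.
\end{enumerate}

The surfaces in Theorem~\ref{A} are built from the Serre--Tate theory of ordinary K3 surfaces \cite{Del81,Nyg83}, in the manner of quasi-canonical lifts. Using a map $\Z/p^b\to\mu_{p^b}$ to kill a class on the generic fiber is an idea from \cite[\S2]{BMS18} and \cite{LL22}. Theorem~\ref{B} rests on Bhatt's theorem on $R^+$. Its key step is a variant, for excellent local rings, of the perverse left exactness of the Bhatt--Lurie Riemann--Hilbert functor \cite[\S3]{Bha21}.

A word of caution is needed about \cite{IY26}, where lim-perfectoid purity of a cone was first compared with the cohomology of its base. As stated, over an arbitrary discrete valuation ring, \cite[Theorem A(1),(2)]{IY26} would make lim-perfectoid purity of $R(X,L)$ independent of $L$. This is incompatible with Theorem~\ref{C}(ii). We use no result of that paper; see Remark~\ref{rem:IY}.

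\subsection*{Some conventions}
Local rings are noetherian. Local cohomology of modules and complexes is computed by the \v Cech complex. We put $\Lambda=\Q_p/\Z_p$, and $-\otimes\Lambda$ is the derived tensor product over $\Z$. Cohomology with finite or $p$-adic coefficients is \'etale cohomology. On a scheme or formal scheme, $H^i(-,\mu_n)$ is the \'etale hypercohomology of $\cO^\times\xrightarrow{n}\cO^\times$, placed in degrees $0$ and $1$. Thus $c_1$ embeds $\Pic/n$ in $H^2(-,\mu_n)$.

\section{Preliminaries}

Let $(R,\fm)$ be a $d$-dimensional local ring with $p\in\fm$. Each kind of purity implies the corresponding injectivity, and each perfectoid notion implies its lim-perfectoid version. If $R$ is Gorenstein, a map $R\to M$ in the derived category is pure if and only if a socle generator of $H^d_\fm(R)$ has nonzero image in $H^d_\fm(M)$ \cite[Lemma 2.9 and Proposition 2.11]{BMPSTWW24}. All four notions are unaffected by completion \cite[Lemma 4.8]{BMPSTWW24}, since the derived $\fm$-completion of a perfectoid $R$-algebra is perfectoid.

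For a ring $A$, let $A^\diamond$ be the $v$-sheaf $\Spa(F,F^+)\mapsto\Hom(A,F^+)$ on perfectoid spaces over $\Q_p$. Gluing defines $Z^\diamond$ for any scheme $Z$; it is the generic fiber of the $p$-adic completion of $Z$. We write $\cO^{\circ\circ}\subseteq\cO^+$ for the sheaf of topologically nilpotent functions. We collect the results that we need.

\begin{theorem}\label{facts}
Let $P$ be a perfectoid ring, and put $J(P)=\sqrt{pP}$.
\begin{enumerate}[label=(\roman*)]
\item\label{f:basic} \cite[\S2.1]{CS24} The ring $P$ is reduced and $P/J(P)$ is perfect. Any compatible system of $p$-power roots of $p$ generates $J(P)$. Up to $p$-completion, perfectoid rings are stable under localizations, filtered colimits, tensor products over a perfectoid base, and quotients by compatible systems of $p$-power roots.
\item\label{f:int} \cite[Corollary 8.14 and Theorem 10.11]{BS22} If $A$ is integral over a ring whose $p$-completion is perfectoid, then $A_\perfd$ is the initial perfectoid $A$-algebra.
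\item\label{f:desc} \cite[\S8]{BS22}, \cite[\S3]{BMPSTWW24} The functor $A\mapsto A_\perfd$ satisfies arc descent, and in particular faithfully flat descent.
\item\label{f:acyc} \cite[Lemma 3.21]{BMS18}, \cite[Theorem 6.3 and Proposition 8.8]{Sch17} The sheaf $P^\diamond$ is an affinoid perfectoid space. In both the \'etale and the $v$-topology, $J(P)$ kills the cohomology of the cone of $P\to\RG(P^\diamond,\cO^+)$. Consequently $\RG(P^\diamond,\cO^{\circ\circ})=J(P)$.
\item\label{f:bhatt} \cite[Theorem 1.1]{Bha21} Let $(A,\fm)$ be an excellent local domain of mixed characteristic $(0,p)$, with absolute integral closure $A^+$. Then $H^i_\fm(A^+/p)=0$ for $i<\dim A-1$. The $p$-completion of $A^+$ is perfectoid.
\item\label{f:prim} \cite[Theorem 5.1]{Sch13} If $Z$ is a smooth proper rigid space over a complete algebraically closed extension $C$ of $\Q_p$, then $H^i(Z,\F_p)\otimes\cO_C/p\to H^i(Z,\cO^+/p)$ is an almost isomorphism.
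\end{enumerate}
\end{theorem}

We use Andr\'e's flatness lemma \cite{And18} in the following form, with the proof of \cite[\S7]{BS22}.

\begin{lemma}\label{lem:andre}
Let $(s_i)$ be a family of elements of a perfectoid ring $P$, and let $P'$ be the perfectoidization of $P[t_i^{1/p^\infty}]/(t_i-s_i)$. Then $P\to P'$ is $p$-completely faithfully flat. In particular, if $P$ is an $R$-algebra, then $H^i_\fm(P)$ injects into $H^i_\fm(P')=H^i_\fm(P)\otimes_PP'$.
\end{lemma}
\begin{proof}
By passing to a colimit we may assume that the family is finite. Let $(D,I)$ be the perfect prism with $D/I=P$, and lift $s_i$ to $\tilde s_i\in D$. The prismatic envelope of $(I,t_i-\tilde s_i)$ in the completion of $D[t_i^{1/p^\infty}]$ is $(p,I)$-completely flat over $D$ by \cite[Proposition 3.13]{BS22}. Since $D$ is perfect, the same holds for the perfection of this envelope. By its universal property, that perfection is the prism of $P'$. This proves flatness. Faithfulness holds because $p$-power roots exist uniquely in perfect rings, so that $P/J(P)=P'/J(P')$.
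\end{proof}

For any ring $A$ we set
\[
A_\infty=A[t_s^{1/p^\infty}\mid s\in A]/(t_s-s),\qquad B^n(A)=\big(A_\infty^{\otimes_A(n+1)}\big)_\perfd,
\]
and we write $s^{1/p^e}$ for $t_s^{1/p^e}$ (compare the test perfectoids of \cite{Yos25}). The ring $A_\infty$ is a quotient of $\Z[t_s^{1/p^\infty}\mid s\in A]/(t_p-p)$, whose $p$-completion is perfectoid. So $B^\bullet(A)$ is a cosimplicial perfectoid ring by Theorem~\ref{facts}\ref{f:int}. Its coface maps are $p$-completely faithfully flat by Lemma~\ref{lem:andre}. Descent, and the uniqueness of $p$-power roots in perfect rings, give
\begin{equation}\label{eq:cech}
A_\perfd=\Tot B^\bullet(A),\qquad B^n(A)/J(B^n(A))=(A/p)_\perf\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{lem:JQ}
On every quasi-compact separated scheme $Z$ there is a natural exact triangle of quasi-coherent complexes
\[
(\cO_Z/p)_\perf\longrightarrow\cJ\longrightarrow\cQ
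\]
such that $\RG(\Spec A,\cQ)=A_\perfd\otimes\Lambda$ on affine opens, and $\RG(Z,\cJ)=\RG_v(Z^\diamond,\OO)$.
\end{lemma}
\begin{proof}
Let $Z=\Spec A$ and $B^\bullet=B^\bullet(A)$. Put $\cJ=\Tot J(B^\bullet)\otimes\Lambda$ and $\cQ=\Tot B^\bullet\otimes\Lambda$. By \eqref{eq:cech}, the cone of $\cJ\to\cQ$ is $(A/p)_\perf\otimes\Lambda=(A/p)_\perf[1]$. If $A'$ is a localization of $A$, descent along $A'\to A'\otimes_AA_\infty$ shows that $A'_\perfd$ is the totalization of the $p$-completion of $B^\bullet\otimes_AA'$. So the triangle commutes with localization, and it glues.

The map $(B^0)^\diamond\to A^\diamond$ is a $v$-cover, because $p$-power roots exist $v$-locally. Its \v Cech nerve is $(B^\bullet)^\diamond$ by the universal property of perfectoidization. Since $\OO=\cO^{\circ\circ}\otimes\Lambda$, the last assertion follows from Theorem~\ref{facts}\ref{f:acyc}.
\end{proof}

\section{Equivalence under an \'etale depth condition}

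In this section $(R,\fm)$ is an excellent equidimensional local ring of dimension $d$ with $p\in\fm$. We write $B^\bullet=B^\bullet(R)$ and $B=B^0$. We show that a topological condition on $R[1/p]$ makes $B$ almost Cohen--Macaulay, and that this suffices to compare $B$ with $R_\perfd$.

\begin{definition}
We say that $R$ has \emph{full \'etale depth} at a prime $\fq$ not containing $p$ if the strict henselization satisfies $H^i_\fq(\Spec R_\fq^{\mathrm{sh}},\F_p)=0$ for all $i<\height\fq$.
\end{definition}

\begin{lemma}\label{lem:depth}
The ring $R$ has full \'etale depth at $\fq$ if $R_\fq$ is a complete intersection, or if $R_\fq$ is $(S_2)$ of dimension at most two.
\end{lemma}
\begin{proof}
The first case is a classical theorem, contained in \cite[Theorem 1.1.2]{CS24}. In the second case, $H^0_\fq$ vanishes when the punctured spectrum of $R^{\mathrm{sh}}_\fq$ is nonempty, and $H^1_\fq$ vanishes when it is connected. It is connected when the depth is two, by Hartshorne's connectedness theorem.
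\end{proof}

\begin{proposition}\label{prop:almost}
Let $g\in R$, and suppose that $R$ has full \'etale depth at every prime not containing $pg$. Then for $i<d$ the module $H^i_\fm(B)$ is killed by $p^{1/p^e}g^{1/p^e}$ for all $e$.
\end{proposition}
\begin{proof}
Call a $B$-module \emph{negligible} if it is killed by all of these elements. Negligible modules are closed under subquotients, extensions and direct sums. Let $Y=\Spec R[1/p]$, and let $\rho\colon B^\diamond_\et\to Y_\et$ be the natural morphism of sites. For a bounded below complex $\mathcal F$ of \'etale $\F_p$-sheaves on $Y$, put
\[
\Phi(\mathcal F)=\RG_\fm\RG\big(B^\diamond_\et,\ \rho^*\mathcal F\otimes_{\F_p}\cO^+/p\big).
\]
This is a triangulated functor which preserves $D^{\geq0}$. It commutes with filtered colimits of sheaves, since $B^\diamond$ is affinoid. For an integral $R$-algebra $A$, write $B_A=(A\otimes_RB)_\perfd$ and $f\colon\Spec A[1/p]\to Y$.

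\emph{Step 1: up to negligible modules, $\Phi(f_*\F_p)$ is naturally isomorphic to $\RG_\fm(B_A\otimes^L\Z/p)$.} Both sides commute with filtered colimits in $A$, so assume that $A$ is finite. Let $h\colon B_A^\diamond\to B^\diamond$ be the projection. There is a natural map
\[
\rho^*f_*\F_p\otimes\cO^+/p\longrightarrow \mathrm Rh_*(\cO^+/p).
\]
Let $\Spa(F,F^+)\to B^\diamond$ be a geometric point. By the universal property of $B_A$, the fiber of $h$ is a disjoint union of copies of $\Spa(F,F^+)$, indexed by the finite set $\Sigma=\Hom_R(A,F^+)=\Hom_R(A,F)$. The stalk of the target is the cohomology of this fiber \cite[Proposition 14.9]{Sch17}. So the map on stalks is the identity of $(F^+/p)^\Sigma$, and the map is an isomorphism. Now apply Theorem~\ref{facts}\ref{f:acyc} to $B_A$.

\emph{Step 2.} Let $i_y\colon y\to Y$ be the point given by a prime $\fq$, and put $\delta(y)=\dim R/\fq-1$. Let $\mathcal G\in D^{\geq c}(y_\et,\F_p)$. \emph{Then $H^i\Phi(\mathrm Ri_{y*}\mathcal G)$ is negligible for $i<c+\delta(y)$, and for all $i$ if $g\in\fq$.}

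Let $\iota\colon\bar y\to Y$ be a geometric point over $y$. Resolve $\mathcal G$ by coinduced Galois modules in degrees $\geq c$. These are acyclic for $i_{y*}$, so $\mathrm Ri_{y*}\mathcal G$ is represented by a complex in degrees $\geq c$ whose terms are direct sums of copies of $\iota_*\F_p$. As $\Phi$ preserves $D^{\geq0}$, each $H^i\Phi$ involves only finitely many terms. It therefore suffices to treat $\iota_*\F_p$, with $c=0$. This sheaf is $f_*\F_p$ for the normal domain $A=(R/\fq)^+$. By Lemma~\ref{lem:andre}, $B_A=(A\otimes_RR_\infty)_\perfd$ is $p$-completely flat over $A$. Hence $H^i_\fm(B_A\otimes^L\Z/p)=0$ for $i<\delta(y)$, by Theorem~\ref{facts}\ref{f:bhatt}. If $g\in\fq$, then every $g^{1/p^e}$ is zero in the reduced ring $B_A$. Step 1 gives both claims.

\emph{Step 3.} Filter the constant sheaf on $Y$ by its local cohomology with supports in the sets $\{\delta\leq j\}$, for $-1\leq j\leq d-1$. This is the coniveau filtration, and its graded pieces are
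\[
\bigoplus_{\delta(y)=j}\mathrm Ri_{y*}\mathcal G_y,\qquad\text{where }(\mathcal G_y)_{\bar y}=\RG_\fq(\Spec R^{\mathrm{sh}}_\fq,\F_p).
\]
If $g\notin\fq$, then $\mathcal G_y\in D^{\geq\height\fq}$ by hypothesis. We have $\height\fq+\delta(y)=d-1$, since $R$ is catenary and equidimensional. By Steps 1 and 2, $H^i_\fm(B\otimes^L\Z/p)$ is negligible for $i<d-1$. So for $i<d$ the kernel of $p$ on $H^i_\fm(B)$ is negligible. Every element of $H^i_\fm(B)$ is killed by a power of $p$, so this module is negligible too.
\end{proof}

Write $R'=R[p^{1/p^\infty}]$ for the ring $R[t^{1/p^\infty}]/(t-p)$.

\begin{theorem}\label{thm:equiv}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $R$ has full \'etale depth at every prime of $R[1/p]$, then $R$ is perfectoid injective if and only if it is lim-perfectoid injective.
\item Suppose that $R$ is complete with perfect residue field $k$, and that it has full \'etale depth outside finitely many maximal ideals of $R[1/p]$. Then $R$ is perfectoid injective if and only if $H^i_\fm(R)\to H^i_\fm(R'_\perfd)$ is injective for all $i$.
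\end{enumerate}
\end{theorem}
\begin{proof}
(i) It suffices to show that $H^i_\fm(R_\perfd)\to H^i_\fm(B)$ is injective for $i\leq d$. By \eqref{eq:cech}, this is an edge map of the first quadrant spectral sequence
\[
E_2^{s,t}=H^s\big(H^t_\fm(B^\bullet)\big)\Longrightarrow H^{s+t}_\fm(R_\perfd).
\]
So it is enough to prove that $E_2^{s,t}=0$ for $s>0$ and $t<d$. Fix $t<d$. By Lemma~\ref{lem:andre}, $N^\bullet=H^t_\fm(B^\bullet)$ is a cartesian $B^\bullet$-module: each structure map becomes an isomorphism after extension of scalars. By Proposition~\ref{prop:almost} with $g=1$, it is killed by $J(B^\bullet)$. Thus $N^\bullet$ is a cartesian module over the constant cosimplicial ring $(R/p)_\perf$. Such a module is constant and has no higher cohomology.

(ii) If a perfectoid ring $P$ witnesses perfectoid injectivity, so does $(P\otimes_RR')_\perfd$, by Lemma~\ref{lem:andre}. This proves the forward direction.

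For the converse, put $\widetilde B^\bullet=(B^\bullet\otimes_RR')_\perfd$, so that $R'_\perfd=\Tot\widetilde B^\bullet$. As in (i), it suffices to show that the cartesian module $N^\bullet=H^t_\fm(\widetilde B^\bullet)$ has no higher cohomology for $t<d$. Let $M^\bullet=J(\widetilde B^\bullet)N^\bullet$. The quotient $N^\bullet/M^\bullet$ is constant as before, and $M^\bullet$ is cartesian by flatness.

Let $\fb\subseteq R$ be the intersection of the exceptional primes. Each of them has a one-dimensional quotient in which $p\neq0$, so $R/\fb$ is finite over $W(k)$. Hence $R'/\fb R'$ is finite over $W(k)[p^{1/p^\infty}]$, and $D=(R'/\fb R')_\perfd$ is a perfectoid ring. Let $D^\bullet=(\widetilde B^\bullet/\fb\widetilde B^\bullet)_\perfd$. This is the $p$-completed \v Cech nerve of $D\to(D\otimes_RR_\infty)_\perfd$, a $p$-completely faithfully flat map.

By Proposition~\ref{prop:almost} and Lemma~\ref{lem:andre}, $M^n$ is killed by $g^{1/p^e}$ for all $g\in\fb$ and all $e$. The quotient of $\widetilde B^n$ by these elements has $p$-completion $D^n$. So for each $j$ the submodule $M^\bullet[p^j]$ is a cartesian $D^\bullet/p^j$-module. It has no higher cohomology, by faithfully flat descent. The same then holds for the union $M^\bullet$.
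\end{proof}

The proposition also gives a case of the deformation problem considered in \cite{BDSW25}.

\begin{corollary}
Suppose that $R$ is Gorenstein and has full \'etale depth at every prime of $R[1/p]$. Let $x\in\fm$ be a nonzerodivisor. Assume that there are a perfectoid $R/xR$-algebra $P$ and an element $\varpi\in J(P)$ such that the map $R/xR\to P$, $1\mapsto\varpi$, is pure. Then $R$ is perfectoid pure.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:andre} we may assume that $P$ is a $B$-algebra. Let $s$ generate the socle of $H^{d-1}_\fm(R/xR)\subseteq H^d_\fm(R)$. If $s$ vanishes in $H^d_\fm(B)$, then its image in $H^{d-1}_\fm(B\otimes^L_RR/xR)$ comes from $H^{d-1}_\fm(B)$, and so is killed by $J(B)$. Since $J(P)=J(B)P$, we get $\varpi s=0$ in $H^{d-1}_\fm(P)$, a contradiction.
\end{proof}

\section{A Serre--Tate-type lifting lemma}

This section constructs the surfaces that we need and relates their Chern classes to the class $\eta$. Let $k$ be algebraically closed of characteristic $p$, let $W=W(k)$, and let $X_0$ be a K3 surface over $k$. We use the following standard facts \cite{Del81,Huy16}. The group $\Pic(X_0)$ is free of finite rank, and $H^0(X_0,\Omega^1)=0$. If $N$ is ample, then $H^1(X_0,N^j)=0$ for all $j\in\Z$. The universal deformation ring of $X_0$ is $W[[t_1,\dots,t_{20}]]$.

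Assume that $X_0$ is \emph{ordinary}, meaning that Frobenius is bijective on $H^2(X_0,\cO)$. A general quartic surface is ordinary for every $p$, since the Hasse invariant of the quartic $x_0x_1x_2x_3$ is nonzero. By the Artin--Schreier sequence,
\begin{equation}\label{eq:AS}
H^i(X_0,\F_p)\otimes k\xrightarrow{\ \sim\ }H^i(X_0,\cO)\quad\text{for all }i.
\end{equation}
Hence $H^2(X_0,\Z_p)\cong\Z_p$, and we fix a generator $\eta$. If $M$ is an abelian group killed by a power of $p$, then $H^1(X_0,M)=0$, and $m\mapsto m\otimes\eta$ identifies $M$ with $H^2(X_0,M)$. The next lemma is a form of the Serre--Tate theory of \cite{Nyg83}.

\begin{lemma}\label{lem:ST}
Let $\fX$ be a formal deformation of $X_0$ over a complete local $W$-algebra $(A,\fa)$ with residue field $k$. There are exact sequences, compatible with base change in $A$,
\begin{gather}
0\to\Pic(\fX)\to\Pic(X_0)\xrightarrow{\ q\ }1+\fa,\label{eq:q}\\
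0\to\mu_{p^j}(A)\xrightarrow{\ \zeta\mapsto\zeta\otimes\eta\ }H^2(\fX,\mu_{p^j})\to H^2(X_0,\mu_{p^j}).\label{eq:mu}
\end{gather}
\end{lemma}
\begin{proof}
On the \'etale site of $X_0$, let $\cU=1+\fa\cO_\fX$ be the kernel of the surjection $\cO_\fX^\times\to\cO_{X_0}^\times$. Suppose first that $A$ is artinian. Filter the map from the constant sheaf $1+\fa$ to $\cU$ by powers of $\fa$. Its graded pieces are sums of copies of $k\to\cO_{X_0}$, so it is an isomorphism on cohomology by \eqref{eq:AS}. Thus $H^1(\cU)=0$ and $H^2(\cU)=1+\fa$. The same follows for general $A$ by passing to the limit, since the transition maps are surjective. The long exact sequence gives \eqref{eq:q}.

It also follows that $H^2$ of the complex $\cU\xrightarrow{p^j}\cU$ is the $p^j$-torsion of $1+\fa$, which is $\mu_{p^j}(A)$, through the map $\zeta\mapsto\zeta\otimes\eta$. Since $H^1(X_0,\mu_{p^j})=\Pic(X_0)[p^j]=0$, we obtain \eqref{eq:mu}.
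\end{proof}

\begin{setting}\label{setting}
Let $(V,\pi)$ be a discrete valuation ring, finite and flat over $W$, with fraction field $K$. Let $C$ be the completion of $\overline K$, let $\fn$ be the maximal ideal of $\cO_C$, and let $G=\Gal(\overline K/K)$. Let $X$ be a smooth projective lift of $X_0$ to $V$, with formal completion $\widehat X$, and let $L$ be ample on $X$. Let $p^a$ and $p^{a+b}$ be the largest powers of $p$ dividing $L$ in $\Pic(X)$ and in $\Pic(X_0)$. Write $L=(L')^{p^a}$.

Put $T=H^2(X_{\overline K},\Z_p)$, a free $\Z_p$-module, and let $\ell=c_1(L')\otimes\Z_p(-1)\subseteq T$. By proper base change $\eta$ lifts uniquely to $H^2(X,\Z_p)$. We also write $\eta$ for the images of this lift, for instance in $T$ and in $H^2(\widehat X,\cO)=H^2(X,\cO)$. By \eqref{eq:AS} it generates $H^2(X,\cO)\cong V$.
\end{setting}

\begin{proposition}\label{prop:chern}
In Setting~\ref{setting}, the following hold.
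\begin{enumerate}[label=(\alph*)]
\item\label{c:prim} We have $\eta\notin pT$, and $T/\ell$ is torsion-free.
\item\label{c:zeta} There is a root of unity $\zeta\in V$ of order $p^b$ with $c_1(L')=\zeta\otimes\eta$ in $H^2(\widehat X,\mu_{p^b})$.
\item\label{c:max} We have $\eta\notin\ell+p^{b+1}T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V'$ be the valuation ring of a finite extension $K'$ of $K$. The scheme $X_{V'}$ is regular and its special fiber is a principal prime divisor. So restriction to $X_{K'}$ is bijective on Picard groups and injective on Brauer groups. This has two consequences. First, by \eqref{eq:q} and Grothendieck's existence theorem, $\Pic(X_{K'})=\ker q$ is independent of $K'$. Hence $\Pic(X_{\overline K})=\Pic(X)$. Second, $H^2(X_{V'},\mu_{p^j})$ injects into $H^2(X_{K'},\mu_{p^j})$. Therefore:
\begin{itemize}
\item[$(*)$] two classes in $H^2(X_{V'},\mu_{p^j})$ which agree on $X_{\overline K}$ agree after enlarging $V'$.
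\end{itemize}

\ref{c:prim} The bundle $L'$ is not a $p$th power on $X_{\overline K}$, so $c_1(L')\notin pT(1)$ and $T/\ell$ is torsion-free. If $\eta\in pT$, then by $(*)$ the class $\zeta_p\otimes\eta$ vanishes on some $X_{V'}$, and so on its formal completion. This contradicts \eqref{eq:mu}.

\ref{c:zeta} The restriction of $L'$ to $X_0$ is a $p^b$th power. By \eqref{eq:mu}, $c_1(L')=\zeta\otimes\eta$ for some $\zeta\in\mu_{p^b}(V)$. Pull this identity back to the rigid generic fiber over $C$, where $H^2(\mu_{p^b})=T(1)/p^b$. There $c_1(L')$ has order $p^b$, so $\zeta$ has order $p^b$.

\ref{c:max} Suppose otherwise, and let $\zeta'$ be a root of unity of order $p^{b+1}$. Then $\zeta'\otimes\eta=n\,c_1(L')$ in $H^2(X_{\overline K},\mu_{p^{b+1}})$ for an integer $n$, which is prime to $p$ by \ref{c:prim}. By $(*)$ this identity holds on some $X_{V'}$. Its left side vanishes on $X_0$. So $L'$ is a $p^{b+1}$th power on $X_0$, contrary to the choice of $b$.
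\end{proof}

\begin{proposition}\label{prop:exist}
Let $V=W[\zeta_{p^2}]$. For every $a\geq0$ there is a pair $(X,L)$ as in Setting~\ref{setting} with this value of $a$ and with $b=2$.
\end{proposition}
\begin{proof}
Choose an ample $N\in\Pic(X_0)$ which is not a $p$th power. We first check that its Chern class in $H^1(X_0,\Omega^1)$ is nonzero. Let $Z^1$ and $B^1$ denote, in this proof only, the sheaves of closed and of exact $1$-forms. The sheaf $\cO^\times/p$ embeds in $Z^1$ by $d\log$, with quotient $\Omega^1$ in the \'etale topology. Since $H^0(\Omega^1)=0$, the class of $N$ in $H^1(Z^1)$ is nonzero. Ordinarity gives $H^1(B^1)=0$, so the Cartier operator $H^1(Z^1)\to H^1(\Omega^1)$ is injective. It fixes logarithmic forms, which proves the claim.

The obstruction to lifting $N$ to a first order deformation is the cup product of this Chern class with the Kodaira--Spencer class. By Serre duality it is nonzero for some deformation over $k[\epsilon]/(\epsilon^2)$. Now apply Lemma~\ref{lem:ST} to the universal deformation, over $A=W[[t_1,\dots,t_{20}]]$. We find that $q(N)-1\notin pA+\fa^2$, so we may take $t_1=q(N)-1$.

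Pull back along the map $A\to V$ with $t_1\mapsto\zeta_{p^2}-1$ and $t_i\mapsto0$ for $i>1$. The resulting formal lift has $q(N)=\zeta_{p^2}$. By \eqref{eq:q}, $N^{p^2}$ lifts to a line bundle $L'$, while $N^p$ does not lift. Since $N$ is ample, the formal lift and $L'$ algebraize to a smooth projective $V$-scheme $X$ and an ample bundle on it. As $\Pic(X_0)$ is torsion-free, $L'$ is not a $p$th power on $X$. Take $L=(L')^{p^a}$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{C}}

We work in Setting~\ref{setting}. Let $S=\bigoplus_{j\geq0}H^0(X,L^j)$, let $\fm=(\pi,S_+)$, and let $R=R(X,L)=S_\fm$. This is an excellent normal local domain of dimension four. Since $H^1(X_0,L^j)=0$ for all $j$, the ring $S/\pi S$ is the section ring of $X_0$ and is Cohen--Macaulay. It is Gorenstein because $\omega_{X_0}$ is trivial. Hence $R$ is Gorenstein.

Let $U=\Spec S\setminus V(S_+)$. This is a $\mathbb G_m$-torsor over $X$ on which $L$ becomes trivial. The boundary map of local cohomology is an isomorphism
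\[
H^2(U,\cO\otimes\Lambda)=\bigoplus_{j\leq0}H^2(X,L^j)\otimes_VK/V\xrightarrow{\ \sim\ }H^3_{S_+}(S\otimes\Lambda)=H^4_\fm(R).
\]
The degree zero element $\eta/\pi$ is nonzero and is killed by $\fm$, so it generates the socle. We denote it by $s$.

The map $\cO_X\to\cO_{X,\perfd}$ induces a map of triangles
\begin{equation}\label{eq:tri}
\big(\cO_{X_0}\to\cO_X[1/p]/\pi\cO_X\to\cO_X[1/p]/\cO_X\big)\longrightarrow\big((\cO_{X_0})_\perf\to\cJ\to\cQ\big).
\end{equation}
For $c\in K$, let $[c]\in H^2(X,\cJ)=H^2_v(X^\diamond,\OO)$ be the image of $c\eta$ under the middle map. This class has two descriptions, and the proof uses both.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The image of $[1/\pi]$ under $H^2(X,\cJ)\to H^2(U,\cQ)\to H^4_\fm(R_\perfd)$ is the image of $s$.
\item\label{D2} If $p^jc\in\pi V$, then $[c]$ is the image of $\eta\in H^2(X^\diamond,\Z/p^j)$ under the map $\Z/p^j\to\OO$ with $1\mapsto c$.
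\end{enumerate}
The first holds by \eqref{eq:tri}. The second holds because $c\eta$ is the image of the \'etale class $\eta$ under the map $\Z/p^j\to\cO_{\widehat X}[1/p]/\pi\cO_{\widehat X}$ with $1\mapsto c$.

\begin{proposition}\label{prop:vanish}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{v:perfd} If $p^b\nmid\pi$, then $s$ vanishes in $H^4_\fm(P)$ for every perfectoid $R$-algebra $P$.
\item\label{v:lim} If $V=W[\zeta_{p^2}]$, $b=2$ and $a\leq1$, then $s$ vanishes in $H^4_\fm(R_\perfd)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $b\geq 1$ and $p^b/\pi\in\pi V$. Let $\zeta$ be as in Proposition~\ref{prop:chern}\ref{c:zeta}. The inclusion $\mu_{p^b}\subseteq\mu_{p^{a+b}}$ carries $c_1(L')$ to $c_1(L)$. So on $X^\diamond$, the map $\Z/p^b\to\mu_{p^{a+b}}$ with $1\mapsto\zeta$ carries $\eta$ to $c_1(L)$.

Now let $Z$ be a scheme affine over $U$, and suppose that on $Z^\diamond$ there is a homomorphism of sheaves
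\[
\lambda\colon\mu_{p^{a+b}}\longrightarrow\OO\qquad\text{with}\qquad\lambda(\zeta)=1/\pi.
\]
By \ref{D2}, the pullback of $[1/\pi]$ to $H^2(Z,\cJ)=H^2_v(Z^\diamond,\OO)$ equals $\lambda_*c_1(L)$. It is zero, because $L$ is trivial on $Z$.

\ref{v:perfd} By Lemma~\ref{lem:andre} we may assume that $P$ contains a $p^a$th root $\zeta'$ of $\zeta$. Take $Z=U\times_{\Spec S}\Spec P$. On $Z^\diamond$ the sheaf $\mu_{p^{a+b}}$ is constant with generator $\zeta'$, and we define $\lambda(\zeta')=1/(p^a\pi)$. This is well defined since $p^b/\pi$ is topologically nilpotent. Thus $[1/\pi]$ vanishes in $H^2(Z,\cQ)$. The boundary map to $H^3_{S_+}(P\otimes\Lambda)=H^4_\fm(P)$ sends it to the image of $s$, by \ref{D1} and naturality.

\ref{v:lim} Take $Z=U$. Let $\lambda$ be the $p^a$th power map $\mu_{p^{a+2}}\to\mu_{p^2}$, followed by the map from the constant sheaf $\mu_{p^2}$ with $\zeta\mapsto1/(p^a\pi)$. The latter is well defined because $a\leq1$ and $\pi^2$ divides $p$. Then $\lambda(\zeta)=1/\pi$, and we conclude by \ref{D1}.
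\end{proof}

Next we show that the vanishing of $s$ in $H^4_\fm(R_\perfd)$ forces a Galois invariant relation. Below, $c_1(L)\in T(1)$ is paired with $(C/\fn)(-1)$ to give an element of $T\otimes C/\fn$.

\begin{proposition}\label{prop:invariant}
If $R$ is not lim-perfectoid pure, then there is a $G$-invariant element $x\in(C/\fn)(-1)$ such that
\[
\eta\otimes\pi^{-1}=c_1(L)\otimes x\qquad\text{in }T\otimes_{\Z_p}C/\fn.
\]
\end{proposition}
\begin{proof}
Let $Y=\Proj S[z]$ be the projective cone, where $\deg z=1$, and let $\sigma\cong\Spec V$ be its vertex. Then $Y\setminus\sigma$ is the total space of a line bundle over $X$, with zero section $X_\infty=V(z)\cong X$. Pull $[1/\pi]$ back to $Y\setminus\sigma$, and consider the exact sequence
\[
H^2(Y,\cQ)\to H^2(Y\setminus\sigma,\cQ)\to H^3_\sigma(Y,\cQ)=H^4_\fm(R_\perfd).
\]
By hypothesis and \ref{D1}, our class maps to zero on the right. So it extends to $H^2(Y,\cQ)$.

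The special fiber $Y_0$ satisfies $H^3(Y_0,\cO)=\bigoplus_{j>0}H^2(X_0,L^j)=0$, and hence $H^3(Y_0,\cO_\perf)=0$. By Lemma~\ref{lem:JQ}, the extended class lifts to some $y\in H^2(Y,\cJ)$. The difference $y|_{X_\infty}-[1/\pi]$ vanishes in $H^2(X,\cQ)$, so it comes from $H^2(X_0,\cO_\perf)$. By ordinarity this group is $k\eta$. So by \eqref{eq:tri} the difference is $[c]$ for some $c\in V$. After dividing $y$ by the unit $1+c\pi$, we have $y|_{X_\infty}=[1/\pi]$.

Let $\PP=\PP(\cO_X\oplus L)\to Y$ be the standard morphism. It contracts a section $E\cong X$ to $\sigma$ and is an isomorphism elsewhere. Let $\xi=c_1(\cO_\PP(X_\infty))$, so that $\xi|_E=0$ and $\xi|_{X_\infty}=c_1(L)$. The integral cohomology of $X_C$ and of $\PP_C$ is torsion-free, and $H^2(\PP_C,\Z_p)=T\oplus\xi\otimes\Z_p(-1)$. Over $C$ we have $\OO=\fn\otimes_{\cO_C}(\cO^+\otimes\Lambda)$, and tensoring with $\fn$ turns almost isomorphisms into isomorphisms. So Theorem~\ref{facts}\ref{f:prim} gives, by d\'evissage and a colimit, compatible $G$-equivariant isomorphisms
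\[
H^2_v(X_C,\OO)=T\otimes C/\fn,\qquad H^2_v(\PP_C,\OO)=\big(T\otimes C/\fn\big)\oplus\big(\xi\otimes(C/\fn)(-1)\big).
\]
The pullback of $y$ to $\PP_C$ is $G$-invariant, since it is defined over $K$. Its restriction to $E_C$ is pulled back from $H^2_v(\Spa(C,\cO_C),\OO)=0$. So it equals $\xi\otimes x$ for a $G$-invariant $x$. Restricting to $X_\infty$ and using \ref{D2} finishes the proof.
\end{proof}

The invariants are bounded by the method of Tate \cite[\S3]{Tat67}. We include the proof because we need the exact constant.

\begin{lemma}\label{lem:tate}
Let $V=W[\zeta_{p^2}]$, and let $\chi$ be the cyclotomic character of $G$. If $x\in C$ satisfies $g(x)-\chi(g)x\in\fn$ for all $g\in G$, then $p^2x\in\cO_C$.
\end{lemma}
\begin{proof}
Let $V_n=W[\zeta_{p^n}]$, $V_\infty=\bigcup V_n$ and $K_\infty=V_\infty[1/p]$. We may change $x$ by an element of $\fn$. So assume that $x$ lies in a finite Galois extension $F$ of $K_\infty$. Choose a nonzero $\varepsilon\in\fn\cap V_\infty$ with $g(x)-x\in\varepsilon^2\cO_C$ for all $g\in\Gal(F/K_\infty)$. By \cite[\S3.2, Proposition 9]{Tat67}, the image of $\Tr\colon\cO_F\to V_\infty$ contains the maximal ideal, so $\varepsilon=\Tr(w)$ for some $w\in\cO_F$. Then $\Tr(wx)/\varepsilon-x\in\varepsilon\cO_C$. Thus we may assume that $x\in K_\infty$.

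There is a Galois stable decomposition
\[
V_\infty=V\oplus\bigoplus_{n\geq3}N_n,\qquad N_n=\ker(\Tr\colon V_n\to V_{n-1})=\bigoplus_{i=1}^{p-1}V_{n-1}\zeta_{p^n}^i.
\]
Write $x=x_0+\sum x_n$ accordingly, with $x_0\in K$ and $x_n\in N_n[1/p]$. For every $g\in G$, the operator $g-\chi(g)$ sends each component into $V_\infty$. Taking $\chi(g)=1+p^2$ gives $p^2x_0\in V$. Now take $\chi(g)=1+p^{n-1}$. Then $g-\chi(g)$ acts on $V_{n-1}\zeta_{p^n}^i$ as multiplication by $\zeta_p^i-1-p^{n-1}$, where $\zeta_p=\zeta_{p^n}^{p^{n-1}}$. This scalar divides $p$, because $n\geq 3$. Hence $px_n\in N_n$.
\end{proof}

\begin{theorem}\label{thm:cones}
In Setting~\ref{setting}, let $R=R(X,L)$.
\begin{enumerate}[label=(\roman*)]
\item $R$ is perfectoid pure if and only if $p^b$ divides $\pi$. This always holds when $V=W$.
\item If $V=W[\zeta_{p^2}]$ and $b=2$, then $R$ is lim-perfectoid pure if and only if $a\geq2$.
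\end{enumerate}
\end{theorem}
\begin{proof}
(i) The condition is necessary by Proposition~\ref{prop:vanish}\ref{v:perfd}. Conversely, suppose that $p^b\mid\pi$. The ring $S$ is a Veronese subring of the section ring of $L'$, so $R$ is a direct summand of $R(X,L')$. We may therefore assume that $L=L'$.

By Proposition~\ref{prop:chern}, the image of $\eta$ in the free module $T/\ell$ is not divisible by $p^{b+1}$. Since $p^b/\pi\notin\fn$, the element $\eta\otimes\pi^{-1}$ is nonzero in $(T/\ell)\otimes C/\fn$. Hence $R$ is lim-perfectoid pure by Proposition~\ref{prop:invariant}.

The ring $R[1/p]$ is regular away from $\fq=S_+R$, which has height three. Let $U'$ be the punctured spectrum of $R_\fq^{\mathrm{sh}}$. It is connected, by normality. Proper base change and purity for the resolution $\PP\to Y$ give the Gysin sequence
\[
0=H^1(X_{\overline K},\F_p)\to H^1(U',\F_p)\to\F_p(-1)\xrightarrow{\ c_1(L')\ }T/pT.
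\]
The last map is injective by Proposition~\ref{prop:chern}\ref{c:prim}. So $H^1(U',\F_p)=0$, and $R$ has full \'etale depth at $\fq$. By Theorem~\ref{thm:equiv}(i), the Gorenstein ring $R$ is perfectoid pure.

If $V=W$, then $W$ contains a root of unity of order $p^b$, by Proposition~\ref{prop:chern}\ref{c:zeta}. So $p^b\leq2$, and $p^b$ divides $p$.

(ii) If $a\leq1$, apply Proposition~\ref{prop:vanish}\ref{v:lim}. Let $a\geq2$, and suppose that $R$ is not lim-perfectoid pure. Take $x$ as in Proposition~\ref{prop:invariant}. By Lemma~\ref{lem:tate},
\[
\eta\otimes\pi^{-1}=c_1(L')\otimes p^ax\ \in\ T\otimes\cO_C/\fn.
\]
This is impossible, since $\eta\notin pT$ and $\pi^{-1}\notin\cO_C$.
\end{proof}

Perfectoid purity descends along faithfully flat maps. So the last assertion of (i) also holds over the Witt vectors of any perfect field, as in \cite[Question 7.9]{BMPSTWW24}.

\begin{remark}\label{rem:IY}
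For the surface $X$ of Proposition~\ref{prop:exist}, the ring $R(X,(L')^{p^2})$ is lim-perfectoid pure and $R(X,L')$ is not. We have two proofs of the second assertion. One is Proposition~\ref{prop:vanish}\ref{v:lim}. The other combines Proposition~\ref{prop:vanish}\ref{v:perfd} with Theorem~\ref{thm:equiv}(i) and the Gysin sequence above. So over a ramified base, no property of $X$ alone can characterize lim-perfectoid purity of its Gorenstein section rings, and \cite[Theorem A(2)]{IY26} needs an additional hypothesis.
\end{remark}

We finish with the counterexample to Conjecture~\ref{conj}.

\begin{theorem}\label{thm:counter}
For every prime $p$ and every $d\geq4$ there is a $d$-dimensional complete Gorenstein normal local domain of mixed characteristic $(0,p)$ which is lim-perfectoid pure but not perfectoid injective.
\end{theorem}
\begin{proof}
It suffices to find an excellent example and then complete it. For $d=4$, use Proposition~\ref{prop:exist} to choose $(X,L)$ over $W[\zeta_{p^2}]$ with $a=b=2$. Then $R(X,L)$ is lim-perfectoid pure by Theorem~\ref{thm:cones}(ii). It is not perfectoid injective, by Proposition~\ref{prop:vanish}\ref{v:perfd}.

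Suppose that $(R,\fm)$ is an example of dimension $d$, with socle generator $s\in H^d_\fm(R)$. Let $A=R[w]_{(\fm,w)}$. Since $R\to A$ is faithfully flat, $A$ is not perfectoid pure. Being Gorenstein, it is not perfectoid injective. On the other hand, let $P^\bullet$ be the $p$-completion of $B^\bullet(R)[w^{1/p^\infty}]\otimes_{R[w]}A$. This is a cosimplicial perfectoid $A$-algebra, so $A\to\Tot P^\bullet$ factors through $A_\perfd$. By \eqref{eq:cech},
\[
H^{d+1}_{(\fm,w)}(\Tot P^\bullet)=\bigoplus_{r\in\Z[1/p],\ r<0}H^d_\fm(R_\perfd)\,w^r.
\]
The socle generator $sw^{-1}$ of $H^{d+1}_{(\fm,w)}(A)$ is nonzero in this module. Hence $A$ is lim-perfectoid pure, and the theorem follows by induction on $d$.
\end{proof}

\end{document}
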